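# Linear Raman Continuum of Disordered Nodal Superconductors beyond the T-Matrix Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-frequency electronic Raman response of a disordered singlet superconductor is bounded with no approximation in the disorder. If the gap has a node and the site, hopping and pairing amplitudes have a continuous random component, however weak, the weight below frequency ω is at least $c\omega^2$. This holds for every finite-range vertex with a bond component, including $B_{1g}$, whether or not the quasiparticles are localized. An exact sum rule shows that the exponent is sharp for almost all parameters. For a $d$-wave superconductor with Gaussian potential scattering alone, the $B_{1g}$ slope stays positive when averaged over any small range of gap amplitude and anisotropy.

---

Electronic Raman scattering can locate the nodes of a superconducting gap. For clean $d_{x^2-y^2}$ pairing the response rises as $\omega^3$ in the $B_{1g}$ channel, whose vertex vanishes at the nodes, and as $\omega$ in the other channels [1]. Devereaux [2] found that resonant impurities turn the cubic law into a linear one below a crossover frequency $\omega^*$. Since impurities would instead deplete the low-frequency spectrum of an anisotropic $s$-wave state, he proposed this as a test of the sign of the gap. Later work added ladder corrections [3] and showed that the zero-frequency slope is universal in the $B_{2g}$ channel but not in $B_{1g}$ [3,4]. Reference [5] gives a review.

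These calculations rest on the self-consistent $T$ matrix, in which the linear term comes from a finite density of states at the Fermi level. In two dimensions that approximation is uncontrolled at low energy [6]. The quasiparticles are expected to localize, with a density of states vanishing as $|E|$ [7,8]. The convolution of two such densities is proportional to $\omega^3$, so the linear law might be an artifact. The rigorous results known to us do not settle this. They concern one-particle spectra [9,10], or bound the absorption of localized normal electrons from above [11].

In this Letter we treat the disorder exactly and show that the linear law, in integrated form, survives. We use spectral averaging [12], variance bounds of the kind familiar for random spin systems [13], and the log-determinant method for non-Hermitian spectra [14]. The main new step is a family of local rotations that leaves all quasiparticle energies unchanged while scrambling the Raman amplitudes.

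We consider a periodic $d$-dimensional cubic lattice of $N$ sites, with Bogoliubov–de Gennes Hamiltonian $H=h\tau_3+\Delta\tau_1$. The matrices $h$ and $\Delta$ are real and symmetric, and we set $Q=h+i\Delta$. Let $(u_n,v_n)$ be real eigenvectors with energies $E_n\ge0$ and negative-energy partners $(-v_n,u_n)$. The vectors $\psi_n=u_n-iv_n$ are orthonormal and obey $Q\psi_n=E_n\psi_n^*$.

The Raman operator is $\gamma\tau_3$, with $\gamma$ real, symmetric and translation invariant. Its matrix element between $m$ and $n$ is ${\rm Re}\,\psi_m^T\gamma\psi_n$. Between $m$ and the partner of $n$ it is ${\rm Im}\,\psi_m^T\gamma\psi_n$. The integrated response at $T=0$ is therefore

$$
W(\omega)=\int_0^\omega\chi''(\omega')\,d\omega'=\frac{\pi}{N}\Big\langle\sum_{\substack{E_m,E_n>0\\E_m+E_n\le\omega}}({\rm Im}\,\psi_m^T\gamma\psi_n)^2\Big\rangle ,\tag{1}
$$

where brackets denote the disorder average. A linear spectrum corresponds to $W\propto\omega^2$. If every level is given a Lorentzian width $\eta$, the zero-frequency slope of a given sample is

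$$
S_\eta=\frac1{\pi N}{\rm Tr}\Big[\Big(\gamma\tau_3\frac{\eta}{H^2+\eta^2}\Big)^2\Big]=\frac{2}{\pi N}\sum_{m,n}\frac{\eta^2|\psi_m^T\gamma\psi_n|^2}{(E_m^2+\eta^2)(E_n^2+\eta^2)} .\tag{2}
$$

These expressions contain all impurity self-energy, vertex and interference corrections in a given pair field.

By a *link* we mean a site $(x,x)$, or a bond $(x,y)$ with $x-y$ in a fixed finite set of range $R$. Distances are measured in the maximum norm. Both $Q$ and $\gamma$ vanish off the links, and $\gamma$ is nonzero on some bond.

Let $Q^0$ be a translation-invariant reference with Fourier transform $\xi_{\bf k}+i\Delta_{\bf k}$. We call the disorder *generic* if the values of $Q$ on different links are independent and each is drawn, with probability at least $p$, uniformly from the complex disc of radius $2r$ about its reference value. The rest of each distribution is arbitrary and may contain scatterers of any strength. The numbers $p,r>0$ may be as small as we please. Random pairing of this general kind is motivated by the effect of dopants on the local gap [15].

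We obtain three results.

**(A)** *If the disorder is generic and $\xi_{\bf k}=\Delta_{\bf k}=0$ for some $\bf k$, there are $c,\omega_0>0$ such that, on all sufficiently large lattices,*

$$
W(\omega)\ge c\,\omega^2\qquad(0<\omega\le\omega_0).\tag{3}
$$

*The constants depend only on the link set, $Q^0$, $\gamma$, $p$ and $r$.*

**(B)** *Replace $Q$ by $Q_z=Q+z\gamma$, with $z$ complex, and let $F=\ln\det(Q_z^\dagger Q_z+\eta^2)$. For every sample and every $\eta>0$,*

$$
S_\eta(z)=\frac{\nabla_z^2F}{2\pi N},\qquad\int S_\eta(z)\,d^2z=\frac{2\,{\rm rank}\,\gamma}{N}.\tag{4}
$$

*Under the hypotheses of (A), for almost every $z$ near zero, $W_\infty=\liminf_{N\to\infty}W$ obeys at small $\omega$*

$$
c\,\omega^2\le W_\infty(\omega;z)\le C(z)\,\omega^2\ln^2(1/\omega).\tag{5}
$$

For the $d$-wave state in the $B_{1g}$ channel, $\Delta_{\bf k}\propto\gamma_{\bf k}=2(\cos k_x-\cos k_y)$. Then ${\rm Im}\,z$ shifts the gap amplitude and ${\rm Re}\,z$ is a hopping anisotropy. The nodes persist for all $z$, so Eq. (5) holds almost everywhere in the plane.

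**(C)** *On the square lattice let $Q_z=h_0+V+z\gamma$, where $\gamma$ is the $B_{1g}$ vertex and $h_0$ is a tetragonal band of finite range with nearest-neighbor hopping $-t\ne0$. Let the real site potentials $V_x$ be independent and identically distributed, with a density bounded away from zero on every bounded interval. For every nonempty open set $\mathcal U$ there is $c>0$ such that, for all small $\eta$ and large $N$,*

$$
c\le\int_{\mathcal U}\langle S_\eta(z)\rangle\,d^2z\le2 .\tag{6}
$$

Result (C) has a uniform gap and potential scattering only, as in Ref. [2]. It covers Gaussian disorder of any width, with or without added strong impurities. In the derivations below, $c$ and $C$ denote positive constants that may change from line to line.

We derive (A) in two stages. The first bounds $W$ by the local spectral weights

$$
\nu_x(E)=\sum_{0<E_n\le E}|\psi_n(x)|^2 .
$$

For $U={\rm diag}(e^{i\phi_w})$, the matrix $UQU$ has the same energies as $Q$, with vectors $U^*\psi_n$. This rotation changes the amplitudes in Eq. (1) but leaves $\nu_x$ unchanged.

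Choose $cN$ disjoint translates $(x,y)$ of a bond with $\gamma_{xy}\neq0$, such that no link joins two of them. The $m_0$ links touching $x$ or $y$ can be sampled as follows. With probability $(p/4)^{m_0}$, call the bond *active*. Then draw values $\tilde Q$ uniformly from the discs of radius $r$, draw $\phi_x,\phi_y$ uniformly from $[-\phi_0,\phi_0]$, and rotate. Otherwise draw from the distribution that remains.

This splitting is legitimate for small $\phi_0$. The rotated discs then lie inside the discs of radius $2r$, and rotations preserve area. Hence the active distribution has at most $4^{m_0}$ times the uniform density on the larger discs.

Now fix everything except the angles. The amplitude ${\rm Im}\,\psi_m^T\gamma\psi_n$ is a constant plus one independent term for each active bond, of the form

$$
f_1(\phi_x)+f_2(\phi_y)+\gamma_{xy}\,{\rm Im}\big[a_{mn}e^{-i(\phi_x+\phi_y)}\big].\tag{7}
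$$

Here $a_{mn}=\tilde\psi_m(x)\tilde\psi_n(y)+\tilde\psi_m(y)\tilde\psi_n(x)$ is built from the unrotated vectors. The mean square distance of the last term from all functions of the form $f_1+f_2$ is a quadratic form in $a_{mn}$. It is positive definite, because the mixed derivative of that term vanishes identically only if $a_{mn}=0$. Thus expression (7) has variance at least $c|a_{mn}|^2$.

The variances of different bonds add, and their sum bounds the mean square amplitude from below. Moreover, summing over $0<E_m,E_n\le E$ gives

$$
\sum_{m,n}|a_{mn}|^2=2\nu_x\nu_y+2\Big|\sum_n\tilde\psi_n(x)\tilde\psi_n^*(y)\Big|^2\ge2\nu_x\nu_y .
$$

Let $\langle\cdots\rangle_*$ be the average in which all links touching the box $|w-x|\le L$ are uniform in their discs of radius $r$, and all other links are frozen. Given that $(x,y)$ is active, undo its rotation. The remaining links touching the box can each be drawn from its smaller disc with probability $p/4$. Therefore, for any fixed $L\ge2R$,

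$$
W(2E)\ge c\,\inf\,\langle\nu_x(E)\nu_y(E)\rangle_* ,\tag{8}
$$

where the infimum is over the frozen links. The vanishing of $\gamma_{\bf k}$ at the nodes plays no part in this bound.

The second stage shows that the right side of Eq. (8) is at least $cE^2$. Write $g=(\eta+iH)^{-1}$ and $\hat q=i({\rm Re}\,q\,\tau_3+{\rm Im}\,q\,\tau_1)$, so that $(iH)_{xw}=\hat Q_{xw}$. Real combinations of $1$ and the $i\tau_j$ form the quaternions, whose matrix norm is multiplicative, with $|\hat q|=|q|$. The $2\times2$ blocks $g_{xw}$ are thus quaternions, and $g_{wx}=g_{xw}^T$. Since $g+g^\dagger=2\eta gg^\dagger$, the scalar part of $g_{xx}$ is

$$
A_x=\eta\sum_w|g_{xw}|^2=\sum_n\frac{\eta\,|\psi_n(x)|^2}{E_n^2+\eta^2}.\tag{9}
$$

Let $g^{(x)}$ be the inverse with site $x$ deleted. Block inversion gives

$$
g_{xx}=(b+\hat\zeta)^{-1},\qquad g_{xw}=g_{xx}\beta_w,\qquad g_{yw}=g^{(x)}_{yw}+\alpha\,g_{xx}\beta_w ,\tag{10}
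$$

where $\zeta=Q_{xx}-\sigma$ and $\alpha=-\sum_{v\ne x}g^{(x)}_{yv}\hat Q_{vx}$. The number $b>0$, the complex number $\sigma$ and the quaternions $\alpha,\beta_w$ do not depend on $Q_{xx}$. There is no $\tau_2$ term in $g_{xx}$ because it is symmetric. Equations (9) and (10) imply

$$
A_x=\frac{b}{b^2+|\zeta|^2},\qquad\eta\sum_w|\beta_w|^2=b .
$$

We need three consequences. The first follows from $\int A_x^2\,d^2\zeta=\pi$ and its analogue at $y$:

$$
\langle A_x^2\rangle_*\le r^{-2},\qquad\langle A_y^2\rangle_*\le r^{-2}.\tag{11}
$$

For the second, compare row $y$ of $g$ at $\zeta$ and at $-\zeta$, with $|\zeta|\le b$. The two values of $g_{xx}$ differ in norm by $2|\zeta|/(b^2+|\zeta|^2)\ge|\zeta|/b^2$. The triangle inequality then gives

$$
A_y(\zeta)^{1/2}+A_y(-\zeta)^{1/2}\ge|\alpha||\zeta|\,b^{-3/2}.
$$

Hence $A_y(\zeta)+A_y(-\zeta)\ge|\alpha|^2|\zeta|^2/2b^3$. Since $A_x\ge1/2b$ on this disc,

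$$
\int_{|\zeta|\le b}A_xA_y\,d^2\zeta\ge\frac{\pi}{16}|\alpha|^2 .\tag{12}
$$

The width $b$ has dropped out. For this reason we need not know whether the surrounding states are localized.

For the third, change one site value $Q_{ww}$ from $q$ to $q'$. The resolvent identity reads $g_{xx}-g'_{xx}=g_{xw}(\hat q'-\hat q)g'_{wx}$. With all other links fixed, it follows that for any $\lambda,\Lambda>0$

$$
{\rm diam}\{Q_{ww}:\ |g_{xx}|\le\lambda,\ |g_{xw}|\ge\Lambda\}\le2\lambda/\Lambda^2 .\tag{13}
$$

This holds for any pair of sites, and also for inverses with sites deleted.

To use Eq. (12) we must bring the disc $|\zeta|\le b$ inside the range of $Q_{xx}$. This is where the node enters. Put $x=0$ and $f(w)=e^{i{\bf k}\cdot w-\epsilon|w|}$, with $\bf k$ the node. The plane wave is annihilated by $Q^0$, so $|(Q^0f)(w)/f(w)|\le C\epsilon$. Fix $\epsilon$ so that this is at most $r/4$. Define a target configuration by subtracting $(Q^0f)(w)/f(w)$ from $Q^0_{ww}$ at each site of the box, leaving the bonds unchanged. The target annihilates $f$ throughout the box.

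Set $\rho=L^{-3d}$, with $L$ large enough that $e^{-\epsilon L}\le\rho\le r/4$, and take $\eta\le\rho$. Condition on the event $\mathcal N$ that every link touching the box lies within $\rho$ of its target. These links are then independent and uniform in discs of radius $\rho$.

Truncate $f$ to $|w|\le L-R$, and let $\Psi=({\rm Re}f,-{\rm Im}f)$. The vector $(\eta+iH)\Psi$ is supported in the box and has size at most $C\rho$ on each site, with $C$ independent of $L$. Since $\Psi=g(\eta+iH)\Psi$ and $|\Psi(0)|=1$, some site $w$ of the box has

$$
|g_{xw}|\ge\Lambda=(CL^d\rho)^{-1}.
$$

Take $\lambda=4/r$, which is less than $\Lambda$ for large $L$. Applying Eq. (13) to each possible $w\ne x$ gives

$$
{\rm Prob}\big(|g_{xx}|\le4/r\mid\mathcal N\big)\le CL^d\Big(\frac{2\lambda}{\Lambda^2\rho}\Big)^2\le CL^{5d}\rho^2=CL^{-d}.\tag{14}
$$

We now fix $L$ so that this probability is at most $1/4$.

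We must also keep $\alpha$ away from zero. The links touching $y$ are bounded, and

$$
\sum_{v\ne x}g^{(x)}_{yv}\,(\eta\delta_{vy}+\hat Q_{vy})=1 .
$$

Hence $|g^{(x)}_{yv}|\ge c$ for some $v$ within distance $R$ of $y$. By Eq. (13), the event $|g^{(x)}_{yy}|\le\delta\rho$ has conditional probability at most $C\delta^2$ for small $\delta$.

Next, $\alpha$ is an affine function of $\hat Q_{xy}$ with coefficient $-g^{(x)}_{yy}$, and $g^{(x)}$ does not depend on $Q_{xy}$. If $|g^{(x)}_{yy}|>\delta\rho$, the values of $Q_{xy}$ for which $|\alpha|\le\delta^2\rho^2$ form a set of diameter at most $2\delta\rho$. That set has probability at most $4\delta^2$. Fix $\delta$ so that these two probabilities sum to at most $1/4$.

With conditional probability at least $1/2$, we now have both $|g_{xx}|>4/r$ and $|\alpha|>\delta^2\rho^2$. The first inequality forces $b$ and $|Q_{xx}-\sigma|$ to be less than $r/4$. On $\mathcal N$ we also have $|Q_{xx}-Q^0_{xx}|\le r/2$. The disc in Eq. (12) therefore lies within $r$ of $Q^0_{xx}$.

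This inclusion and the bound on $\alpha$ are conditions on the links other than $Q_{xx}$. Under $\langle\cdots\rangle_*$ they hold with probability at least $\frac12(\rho/r)^{2m_1}$, where $m_1$ is the number of links touching the box. Integrating over $Q_{xx}$ gives

$$
\langle A_xA_y\rangle_*\ge c_1\equiv\Big(\frac\rho r\Big)^{2m_1}\frac{\delta^4\rho^4}{32r^2}\qquad(0<\eta\le\rho),\tag{15}
$$

whatever the frozen links may be.

It remains to remove the Lorentzian tails. Let $\|\cdot\|$ be the root mean square under $\langle\cdots\rangle_*$. Equations (9) and (11) at $\eta=E$ give $\|\nu_x(E)\|\le2E/r$. As $\eta\to0$ they also show that exact zero modes almost surely have no weight at $x$. The part $T_x$ of $A_x$ that comes from $E_n>E$ obeys

$$
\|T_x\|\le\int_E^\infty\frac{2\eta\,\|\nu_x(E')\|}{E'^3}\,dE'\le\frac{4\eta}{rE}.
$$

The same bounds hold at $y$. Since $A_xA_y\le\nu_x(E)\nu_y(E)/\eta^2+T_xA_y+A_xT_y$, the Schwarz inequality yields

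$$
\langle\nu_x(E)\nu_y(E)\rangle_*\ge\eta^2\Big(c_1-\frac{8\eta}{r^2E}\Big).\tag{16}
$$

Choose $\eta=c_1r^2E/16$, which is below $\rho$ for small $E$. The right side becomes $cE^2$, and Eq. (8) completes the proof of (A).

We turn to (B). Let $K=(Q_z^\dagger Q_z+\eta^2)^{-1}$ and $K'=(Q_zQ_z^\dagger+\eta^2)^{-1}$. Then $\partial_zF={\rm Tr}\,KQ_z^\dagger\gamma$. Using $Q_zKQ_z^\dagger=1-\eta^2K'$, we find

$$
\tfrac14\nabla_z^2F=\partial_{z^*}\partial_zF=\eta^2\,{\rm Tr}\,K\gamma K'\gamma .
$$

The eigenvectors of $K$ and $K'$ are $\psi_n$ and $\psi_n^*$, so comparison with Eq. (2) gives the first identity in Eq. (4).

As $z\to\infty$, exactly ${\rm rank}\,\gamma$ singular values of $Q_z$ grow in proportion to $|z|$, and the others stay bounded. Thus the subharmonic function $F$ equals $2\,{\rm rank}\,\gamma\,\ln|z|+O(1)$. Jensen's formula gives $\int\nabla_z^2F\,d^2z=4\pi\,{\rm rank}\,\gamma$, which is the sum rule.

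For $E_m+E_n\le\omega$ we have $(E_m^2+\omega^2)(E_n^2+\omega^2)\le2\omega^4$. Hence $W(\omega)\le\pi^2\omega^2\langle S_\omega\rangle$, and

$$
\int W(\omega;z)\,d^2z\le2\pi^2\omega^2 .\tag{17}
$$

By Fatou's lemma the same bound holds for $W_\infty$. The function $\sum_{j\ge1}j^{-2}4^jW_\infty(2^{-j};z)$ is therefore integrable, and so finite for almost every $z$. Since $W_\infty$ increases with $\omega$, this gives the upper bound in Eq. (5).

If $|z\gamma_{xy}|\le r$ on every link, $Q_z$ is generic about $Q^0$ with parameters $p/4$ and $r/2$. Result (A) then supplies the lower bound uniformly in $z$, which proves (B). After averaging over a small disc of $z$, Eqs. (3) and (17) match with no logarithm.

As $\eta\to0$, Eq. (4) says that the slope is twice the density per site of the zeros of $\det(Q+z\gamma)$. In a clean crystal these lie at $z=-(\xi_{\bf k}+i\Delta_{\bf k})/\gamma_{\bf k}$. For four nodes with velocities $v_F$ and $v_\Delta$, the $B_{2g}$ slope is then $2\gamma_{\rm node}^2/\pi^2v_Fv_\Delta$, the universal value of Ref. [4]. In the model of (C) with $V=0$ the zeros are real, so the $B_{1g}$ slope vanishes at nonzero gap. Result (C) states that disorder spreads these zeros over the whole plane.

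To prove it, take a smooth function $0\le\theta(z)\le1$ with compact support in $\mathcal U$. Let it equal $1$ near a point $z_0$ whose real part $z_1$ differs from $\pm t$. Consider a trimer made of a site 2, its horizontal neighbor 1 and its vertical neighbor 3. With site energies $e_j$ and diagonal hopping $t'$, its determinant is

$$
P(z)=e_2(e_1e_3-t'^2)-e_3(z-t)^2-e_1(z+t)^2+2t'(t^2-z^2).
$$

Put $e_1=-t'+(t-z_1)s$ and $e_3=-t'+(t+z_1)s$, with real $s\ne0$ chosen so that $e_1e_3\ne t'^2$. Then

$$
P(z)=e_2(e_1e_3-t'^2)+4t't^2-2ts\,(z^2-2z_1z+t^2),
$$

and a real choice of $e_2$ makes $P=-2ts\,(z-z_0)(z-z_0^*)$.

Call the trimer *resonant* if its energies are uniform in short intervals about these values. The intervals are chosen so that $P$ keeps a zero where $\theta=1$ and so that $e_1e_3\ne t'^2$. Call it *inert* if its energies are uniform in intervals so high that $P$ has no zero on the support of $\theta$.

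The *collar* of a trimer consists of the other sites within distance $R$ of it. Place $cN$ disjoint trimers with collars on the lattice. By the hypothesis on $V$, we may sample each one so that, with a fixed positive probability, the trimer is resonant and the collar potentials are independent and uniform on $[0,\ell]$. Replace these resonant trimers by inert ones, one at a time. Let $D(z)$ be the decrease of $F=\ln\det(\eta+iH)$ in one replacement.

For real site energies that are uniform on intervals of length $\ell$, Eq. (10) gives ${\rm Prob}(|g_{ww}|>\Lambda)\le2/\Lambda\ell$. Equation (13) with $\lambda=\Lambda$ then gives, for any two such sites,

$$
{\rm Prob}(|g_{ww'}|>\Lambda)\le\frac{4}{\Lambda\ell}.\tag{18}
$$

By block inversion, $e^D$ is the ratio of the determinants of $\eta+iH_{\rm trimer}-\Sigma$ for the two trimers. The self-energy $\Sigma$ is common to both. It is linear in the collar blocks of the inverse with the trimer deleted. By Eq. (18), $\Sigma\to0$ in probability as $\ell\to\infty$, uniformly in $\eta$ and in all potentials outside the collar.

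Both $e^D$ and $e^{-D}$ can also be written as $6\times6$ determinants $\det(1+g\,i\delta H)$, where $\delta H$ is bounded and $g$ is restricted to the trimer. Equation (18), now applied to the trimer energies, bounds $\langle D^2\rangle$ uniformly in $z$, $\eta$, $\ell$ and the other potentials.

Consequently, as $\ell\to\infty$ and $\eta\to0$, $\langle D(z)\rangle$ converges boundedly to $\langle\ln|P_{\rm res}|^2-\ln|P_{\rm inert}|^2\rangle$ for each $z$. The convergence is uniform in the outside potentials. Dominated convergence gives

$$
\int\theta\,\nabla_z^2\langle D\rangle\,d^2z=\int\langle D\rangle\,\nabla_z^2\theta\,d^2z\;\longrightarrow\;4\pi\Big\langle\sum_{P_{\rm res}(z_j)=0}\theta(z_j)\Big\rangle\ge4\pi .
$$

For one fixed large $\ell$ and all small $\eta$, each replacement therefore lowers $\int\theta\,\langle\nabla_z^2F\rangle\,d^2z$ by at least $2\pi$. There are on average $cN$ replacements. The integral is still nonnegative after the last one, because $S_\eta\ge0$. It was thus at least $cN$ at the start, and Eq. (4) gives both bounds in (C).

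A heuristic picture, not used above, explains why a vanishing density of states does not produce a cubic spectrum. For localized states, both quasiparticles of a broken pair can be created in the same orbital. These terms, with $m=n$ in Eq. (1), contribute one factor of the density of states at $\omega/2$ instead of a convolution of two.

Result (A) should be contrasted with the known stability of a gap of fixed sign [10]. If $\Delta\ge\Delta_{\min}>0$ as a matrix, then $E_n=\|Q\psi_n\|\ge{\rm Im}\,\psi_n^\dagger Q\psi_n\ge\Delta_{\min}$. In that case $W$ vanishes below $2\Delta_{\min}$ for any site and hopping disorder. However, (A) also applies when the reference gap touches zero without changing sign, since generic disorder then allows local sign reversals. When the pairing is itself random, a linear continuum does not by itself imply a sign change of the average gap.

The results have limits. The lower constants come from rare configurations and do not estimate the measured slope or $\omega^*$. Equations (3) and (5) bound the integrated spectrum, not its value at each frequency. The upper bound in Eq. (5) may fail on a parameter set of measure zero. Collective modes and inelastic scattering are omitted. For potential scattering alone we have proved the averaged slope bound (6), but not Eq. (3).

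We draw three conclusions. First, with generic disorder of any strength, a nodal superconductor has at least the low-frequency weight of a linear Raman continuum, even in the $B_{1g}$ channel and even if its quasiparticles are localized. Second, the slope is a density of complex zeros and obeys an exact sum rule, which makes this exponent sharp for almost all parameters. Lastly, the $B_{1g}$ slope that the $T$ matrix predicts for potential scattering survives all interference corrections, in the averaged sense of Eq. (6).

---

[1] T. P. Devereaux, D. Einzel, B. Stadlober, R. Hackl, D. H. Leach, and J. J. Neumeier, Phys. Rev. Lett. **72**, 396 (1994).

[2] T. P. Devereaux, Phys. Rev. Lett. **74**, 4313 (1995); arXiv:cond-mat/9412065.

[3] T. P. Devereaux and A. P. Kampf, Int. J. Mod. Phys. B **11**, 2093 (1997); arXiv:cond-mat/9702186.

[4] W. C. Wu and J. P. Carbotte, arXiv:cond-mat/9708077.

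[5] T. P. Devereaux and R. Hackl, Rev. Mod. Phys. **79**, 175 (2007).

[6] A. A. Nersesyan, A. M. Tsvelik, and F. Wenger, Phys. Rev. Lett. **72**, 2628 (1994).

[7] T. Senthil and M. P. A. Fisher, Phys. Rev. B **60**, 6893 (1999). Their heuristic single-site argument for the density of states uses the same two-parameter resonance as Eq. (10).

[8] A. Altland, B. D. Simons, and M. R. Zirnbauer, Phys. Rep. **359**, 283 (2002).

[9] K. Ziegler, M. H. Hettler, and P. J. Hirschfeld, Phys. Rev. Lett. **77**, 3013 (1996). Their model has an additional conservation law; see Ref. [8].

[10] W. Kirsch, B. Metzger, and P. Müller, J. Stat. Phys. **143**, 1035 (2011); see also A. Elgart and D. Schmidt, arXiv:1306.3459.

[11] A. Klein, O. Lenoble, and P. Müller, Ann. Math. **166**, 549 (2007).

[12] F. Wegner, Z. Phys. B **44**, 9 (1981); M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

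[13] J. Wehr and M. Aizenman, J. Stat. Phys. **60**, 287 (1990).

[14] V. L. Girko, Theory Probab. Appl. **29**, 694 (1985); J. Feinberg and A. Zee, Nucl. Phys. B **504**, 579 (1997).

[15] T. S. Nunner, B. M. Andersen, A. Melikyan, and P. J. Hirschfeld, Phys. Rev. Lett. **95**, 177003 (2005).
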